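\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\calO{\mathcal{O}}
\def\calX{\mathcal{X}}
\def\calY{\mathcal{Y}}
\def\calR{\mathcal{R}}
\def\calM{\mathcal{M}}
\def\calT{\mathcal{T}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\p{\mathfrak{p}}
\def\m{\mathfrak{m}}
\def\aug{\mathfrak{a}}
\def\goths{\mathfrak{s}}
\def\se{\mathsf{e}}
\def\sff{\mathsf{f}}
\def\sh{\mathsf{h}}
\def\bt{\mathbf{t}}
\def\tP{\widetilde P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
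\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cycl}{\mathrm{cycl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Intersections in crystabelline deformation rings and in the infinite fern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq11$, and let $\bar\rho$ be a reducible, non-split, very generic two-dimensional mod $p$ representation of $\Gal(\bar\QQ_p/\QQ_p)$. An proved that the components of a wildly ramified crystabelline deformation ring of $\bar\rho$ are formally smooth, and left open how they intersect. We determine the intersections for all weights and conductors. If the components are numbered by slope, the $i$th and the $j$th are glued modulo an explicit power of $p$ depending only on the conductor and on $i-j$. We deduce this from a complete description of the self-intersections of the infinite fern over the boundary of weight space. The fern consists there of hypersurfaces indexed by $\ZZ$, the equations of any two differ by a unit times a product of cyclotomic polynomials, and the $p$-adic distance between any two points has a closed formula. As applications, we find the singularities of the components in the split case, interpolate Galois representations $p$-adically in the index of the slope, and prove sharp congruences between eigenforms of different slopes.
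\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $p\geq11$ be a prime. The Breuil--M\'ezard conjecture \cite{BM} computes the multiplicities of the special fibers of Kisin's deformation rings \cite{Kisin} for $\GL_2(\QQ_p)$. The proof of the ghost conjecture by Liu, Truong, Xiao and Zhao \cite{LTXZ} has made it possible to go further and isolate individual irreducible components \cite{An,BBL}. Neither multiplicities nor slopes say how the components are glued to one another. Yet the gluing is what controls congruences between eigenforms.

In this paper we determine the gluing for wildly ramified principal series types. More generally, we classify \emph{all congruences, modulo all powers of $p$}, between wildly ramified crystabelline lifts of a non-split very generic residual representation, whatever their weights, conductors and slopes.

\subsection{Components of crystabelline deformation rings}
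Let $E/\QQ_p$ be a large finite extension, with integers $\calO$ and residue field $\FF$, and put $W=W(\FF)$. We write $v$ for the valuation with $v(p)=1$. Throughout, $\bar\rho$ is the representation of $G_{\QQ_p}$ given by
\[
\bar\rho\simeq\begin{pmatrix}\unr(\bar\beta_1)\omega^{a+b+1}&*\neq0\\0&\unr(\bar\beta_2)\omega^b\end{pmatrix},\qquad 2\leq a\leq p-5.
\]
Fix Hodge--Tate weights $k_1<k_2$, an inertial type $\theta_1\oplus\theta_2$ such that $\theta_1\theta_2^{-1}$ has conductor $p^m$ with $m\geq2$, and a determinant $\psi\chi_\cycl$. We call this a \emph{wild type}. Let $A$ be the corresponding unframed potentially crystalline deformation ring of $\bar\rho$, assumed nonzero.

\begin{theorem}[An {\cite[Theorem~4.2]{An}}]
Every irreducible component of $A$ is a power series ring over $\calO$. The Frobenius slope is constant on each component and distinguishes the components.
\end{theorem}

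Number the minimal primes $\p_1,\dots,\p_e$ of $A$ by increasing slope; here $e$ is about $2(k_2-k_1)p^{m-1}/(p-1)$. The following question is left open in \cite[Remark~1.7(1)]{An}.

\begin{question}\label{question}
How do the components of $A$ intersect? That is, what is $A/(\p_i+\p_j)$?
\end{question}

\subsection{Statement of the main results}
For a nonzero integer $d$, put
\[
c_m(d):=\begin{cases}
\dfrac1{p^{m-2}(p-1)},&\text{if }2p\nmid d,\\[6pt]
p^{\,v(d)-m+1},&\text{if }2p\mid d\text{ and }v(d)\leq m-1,\\[2pt]
v(d)-m+2,&\text{if }2p\mid d\text{ and }v(d)\geq m-1.
\end{cases}
\]

\begin{theorem}\label{thm-components}
There is $x\in A$ such that $A/\p_i=\calO[[x]]$ for every $i$, and such that for $i\neq j$,
\[
A/(\p_i+\p_j)=(\calO/\mathfrak c_{ij})[[x]],\qquad\text{where }v(\mathfrak c_{ij})=c_m(i-j).
\]
\end{theorem}

Thus the components are arranged like the leaves of a $p$-adic tree, and two of them are deeply congruent exactly when their indices have the same parity and are $p$-adically close. The intersection of several components is given by the same formula, with $i-j$ replaced by the greatest common divisor of the differences of their indices.

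Theorem~\ref{thm-components} is a special case of a result that treats all wild types at once. After an unramified twist, assume that the Teichm\"uller lift $\psi_0$ of $\omega^{-1}\det\bar\rho$ is trivial at $p$. Let $R$ be the deformation ring of $\bar\rho$ over $W$ with determinant $\psi_0\chi_\cycl$, and let $\calX=(\Spf R)^{\rm rig}$. We have $\psi=\psi_0\eta^2$ for a unique $\eta$ with trivial reduction, and twisting by $\eta^{-1}$ makes $A$ a quotient of $R\otimes_W\calO$. We measure congruences by
\[
\dist(\rho,\rho'):=\sup_{g\in G_{\QQ_p}}|\tr\rho(g)-\tr\rho'(g)|\qquad(\rho,\rho'\in\calX).
\]
The \emph{halo} is the annulus $0<v(q-1)<1$ in weight space. Put $w=q-1$ and
\[
\calY:=\{(x,q):v(x)>0,\ 0<v(w)<1\},\qquad B:=W[[x,w,w']]/(ww'-p).
\]
Then $B$ is the ring of functions on $\calY$ bounded by $1$. Over the halo, the local infinite fern of trianguline representations is a union of \emph{sheets}, one for each tame weight and each slope index \cite[\S~7]{LTXZ}. In Definition~\ref{def-sheets} we enumerate them as maps $\lambda_n:\calY\to\calX$ with $n\in\ZZ$.

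\begin{definition}\label{def-theta}
For $0\neq d\in\ZZ_p$, put $r=v(d)$ and
\[
\Theta_d(q):=\prod_{i=0}^{r}\Phi_{p^i}\bigl(q\exp(-pd/p^i)\bigr),
\]
where $\Phi_{p^i}$ is the cyclotomic polynomial. Its roots are the $p^r$ points $\zeta\exp(ph)$, where $\zeta$ has order $p^i\leq p^r$ and $h=d/p^i$. Let $u_d$ be the polynomial of degree $<p^r$ taking the value $\exp(-2ph)$ at each such root. It has coefficients in $\ZZ_p$ (Lemma~\ref{lem-cyclotomic}). Put $\Theta_0=0$ and $u_0=1$.
\end{definition}

\begin{theorem}\label{thm-fern}
There are coordinates $R=W[[x,y,z]]$ with the following properties.
\begin{enumerate}
\item Each $\lambda_n$ is an isomorphism from $\calY$ onto a graph $z=g_n(x,y)$ over the region $0<v(y)<1$. The points of $\calX$ that are twists of crystabelline representations of wild type are the $\lambda_n(x,\zeta\exp(ph))$, where $\zeta$ has order $N=p^{m-1}>1$, $h\geq1$, and $0\leq n<hN$.
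\item For $n\neq n'$, we have $\lambda_n^*(g_n-g_{n'})\in\Theta_{n-n'}(q)\cdot B^\times$.
\item For all $n,n'\in\ZZ$ and $(x,q),(x',q')\in\calY$, we have
\[
\dist\bigl(\lambda_n(x,q),\lambda_{n'}(x',q')\bigr)=\max\bigl\{|x-x'|,\ |\Theta_{n-n'}(q)|,\ |q'-q\,u_{n-n'}(q)|\bigr\}.
\]
\end{enumerate}
\end{theorem}

The roots of $\Theta_{n-n'}$ in the halo are the weights at which the two sheets are linked by the theta operator or by the Atkin--Lehner involution. So (3) says that every congruence between two sheets comes from the closure over $\ZZ_p$ of these two classical correspondences, the weight $\zeta=1$ being included.

We give three applications. For the first, let $s$ be defined by $\bar\theta_1\omega^{-k_2}=\omega^{b-s}$. Let $a_1<a_2<\cdots$ be the non-negative integers congruent to $s$ or to $s+a$ modulo $p-1$, and put $n_i=a_i$ or $n_i=a_i+1$ accordingly. Write $h=k_2-k_1$. The components of the versal crystabelline ring of $\bar\rho^{\rm ss}$ that parametrize irreducible representations correspond to those of $A$ \cite[\S~4]{An}, and we index them in the same way.

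\begin{corollary}\label{cor-split}
The $i$th such component is isomorphic to $\calO[[x,X,Y]]/(XY-\pi_i)$ with $\pi_i\in\calO$, where
\[
v(\pi_i)=\begin{cases}p^{\,v(n_i)-m+2}/(p-1),&\text{if }p^{m-1}\nmid n_i,\\
m+v(h')+v(h-h'),&\text{if }n_i=h'p^{m-1}.\end{cases}
\]
It meets the $j$th such component in its reduction modulo $\mathfrak c_{ij}$.
\end{corollary}

\begin{corollary}\label{cor-interpolation}
The family $(\lambda_n)$ extends continuously to $n\in\ZZ_p$, and Theorem~\ref{thm-fern}(3) holds for all $n,n'\in\ZZ_p$. The $p$-adic closure of the twisted crystabelline points of conductor $p^m$ is the set of $\lambda_n(x,\zeta\exp(ph))$ with $\zeta$ of order $p^{m-1}$ and $n,h\in\ZZ_p$.
\end{corollary}

\begin{corollary}\label{cor-modular}
Let $\bar r:G_\QQ\to\GL_2(\FF)$ be absolutely irreducible, with restriction $\bar\rho$ at $p$, and let $p\nmid M$. Let $f,f'$ be normalized eigenforms lifting $\bar r$, of level $\Gamma_0(M)\cap\Gamma_1(p^m)$, with the same weight $k\geq2$ and the same character of conductor $p^m$. If their slopes are those of $\p_i$ and $\p_j$ with $i\neq j$, then
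\[
\min_{\ell\nmid Mp}v\bigl(a_\ell(f)-a_\ell(f')\bigr)\leq c_m(i-j).
\]
Equality holds if the multiplicity $m(\bar r)$ of \cite[\S~1.2]{LTXZ} is $1$.
\end{corollary}

\begin{remark}
The hypotheses on $p$ and $\bar\rho$ are those of \cite{An}, and come from the local ghost theorem. We do not treat tame types or irreducible $\bar\rho$. We also do not obtain generators for the ideal of $A$, which carries more information than the intersections of its components.
\end{remark}

\begin{remark}
The fern is due to Gouv\^ea and Mazur \cite{GM}, and the transversality of its branches at classical points is central to density theorems such as \cite{Che}. That is a statement in characteristic zero, whereas Theorem~\ref{thm-fern} is integral. Liu, Wan and Xiao \cite{LWX} combined the theta operator with the Atkin--Lehner involution to obtain the periodicity of halo slopes; we apply the same two symmetries to Galois representations. Bao, Bergdall and Levin \cite{BBL} show that most components of split \emph{crystalline} rings are formal annuli, of unspecified modulus. For deep congruences between $p$-new forms, see \cite{CG}.
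\end{remark}

\subsection{Overview of the proof}
In \S~\ref{sec-sheets} we construct the sheets from Pa\v sk\=unas's projective module. With our indexing, the two symmetries merge into the single identity
\[
\lambda_n(x,\zeta\exp(ph))=\lambda_{n-hN}(x,\zeta\exp(-ph)),
\]
and distinct sheets have no other points in common. This determines $g_n-g_{n'}$ up to multiplicities and up to a monomial in $w$ and $w'$. The monomial is invisible on the generic fiber, but it is what governs congruences.

To find it, we use the square $F$ of $p$ times the difference of the Sen weights. On each sheet $F=(\log q)^2$, and $\log q$ has opposite signs on two sheets at a crossing. Hence the angle of the crossing is computed by the derivative of $F$ in the normal direction. In \S~\ref{sec-local} we show that $y$ and $z$ act on Pa\v sk\=unas's module through quadratic elements of a Heisenberg algebra. Since $F$ acts through the Casimir element, this yields the leading term of $F$, and hence the angle. In \S~\ref{sec-intersections} an induction on $v(n-n')$ finishes the proof.

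\subsection*{Notation}
Our conventions are those of \cite{LTXZ,An}; in particular $\chi_\cycl$ has Hodge--Tate weight $-1$. Points of rigid spaces have values in $\bar\QQ_p$. We write $\langle\cdot\rangle:\ZZ_p^\times\to1+p\ZZ_p$ for the projection and $\id$ for the identity character of $\QQ_p^\times$.

Put $G=\GL_2(\QQ_p)$ and $K=\GL_2(\ZZ_p)$. Let $\Iw$ be the Iwahori subgroup, $\bar T$ its diagonal Teichm\"uller torus, and $Z_1$ the group of scalars in $1+p\ZZ_p$. Let $\Gamma$ be the quotient by $Z_1$ of the pro-$p$ Iwahori subgroup. We use its ordered basis
\[
\gamma_+=\mat1101,\qquad\gamma_0=\diag(\exp(p),\exp(-p)),\qquad\gamma_-=\mat10p1,
\]
and the characters $\alpha=\omega\times\omega^{-1}$, $\chi_+=\omega^b\times\omega^{a+b}$ and $\chi_-=\chi_+\alpha^a$ of $\bar T$. Finally, $\Lambda=W[[x]]$.

\section{The sheets of the fern over the halo}\label{sec-sheets}
In this section we construct the sheets and find their set-theoretic intersections. The construction and the gluing identity are valid for any primitive module, which we need for Corollary~\ref{cor-modular}. We specialize to the Pa\v sk\=unas module in \S~\ref{subsec-paskunas}.

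\subsection{Abstract overconvergent forms}
Let $P_\sigma$ be the projective envelope of $\sigma=\Sym^a\FF^2\otimes\det^b$ as a right $W[[K/Z_1]]$-module. A \emph{primitive module} is a $\Lambda[[K/Z_1]]$-module $P\simeq\Lambda\hat\otimes_WP_\sigma$, with an extension of the $K$-action to a continuous $\Lambda$-linear action of $G/p^\ZZ Z_1$. We fix such a $P$, and a commutative $\Lambda$-algebra $\TT$ acting on $P$ and commuting with $G$. By \cite[Lemma~6.4.1]{Pa04},
\[
P=e_+\Lambda[[\Gamma]]\oplus e_-\Lambda[[\Gamma]],
\]
where $\bar T$ acts on $e_\pm$ through $\chi_\pm$.

Let $s\in\ZZ/(p-1)$, and let $(x,q)\in\calY$ be defined over $L$. Let $\kappa$ be the character of $1+p\ZZ_p$ with $\kappa(\exp(p))=q\exp(-p)$. Let $V_{s,q}$ be the space of locally analytic functions $\ZZ_p\to L$, on which $\Lambda$ acts through the point $x$. A matrix $g\in G$ with integral entries, $p\mid g_{21}$ and $p\nmid g_{22}$ acts by
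\[
(f|g)(t)=\omega^{b-s}(\delta_g/g_{22})\,\omega^{a+b+s}(g_{22})\,\kappa\Bigl(\frac{\langle g_{21}t+g_{22}\rangle}{\langle\delta_g\rangle^{1/2}}\Bigr)f\Bigl(\frac{g_{11}t+g_{12}}{g_{21}t+g_{22}}\Bigr),
\]
where $\delta_g$ is the unit part of $\det g$. The space
\[
S_s(x,q):=\Hom_{\Lambda[[\Iw]]}(P,V_{s,q})=V_{s,q}^{\chi_+}\oplus V_{s,q}^{\chi_-}
\]
carries commuting actions of $\TT$ and of the usual operator $U_p$. It is the space studied in \cite[\S~2]{LTXZ} for the module $(P\otimes_\Lambda\calO_L)\hat\otimes W[[Z_1]]$, on whose second factor $G$ acts through $\langle\delta_g\rangle^{1/2}$, at the weight parameter $q\exp(-p)-1$.

\begin{theorem}[{\cite[Theorem~2.6 and Definition--Proposition~2.13]{LTXZ}}]\label{thm-ghost}
There are integers $0\leq\goths_{s,1}<\goths_{s,2}<\cdots$ such that, at every point of $\calY$, the slopes of $U_p$ on $S_s(x,q)$ are the $\goths_{s,i}\,v(w)$, each with multiplicity one. We have $\goths_{s,i}=0$ if and only if $(s,i)=(0,1)$.
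\end{theorem}

So the Fredholm determinant of $U_p$ splits into linear factors over every affinoid of $\calY$, and the $i$th eigenlines form a line bundle on $\calY$. The eigenvalue of $T\in\TT$ on it is a function bounded by $1$. We obtain homomorphisms of $\Lambda$-algebras $\lambda_{s,i}:\TT\to B$.

Let $a_{s,1}<a_{s,2}<\cdots$ be the integers $n\geq0$ for which $t^n$ has character $\chi_+$ or $\chi_-$, that is, $n\equiv s$ or $n\equiv s+a\pmod{p-1}$. We give $(s,i)$ the \emph{sign} $+$ or $-$ accordingly. The signs alternate with $i$.

\begin{definition}\label{def-sheets}
The \emph{label} of $(s,i)$ is $n=a_{s,i}$ if the sign is $+$, and $n=-1-a_{s,i}$ if the sign is $-$. Every integer is the label of exactly one pair. The \emph{$n$th sheet} is
\[
\lambda_n(x,q):=\lambda_{s,i}(x,q)\quad(n\geq0),\qquad\lambda_n(x,q):=\lambda_{s,i}(x,q^{-1})\quad(n<0).
\]
For $T\in\TT$ we write $T_n:=\lambda_n(T)\in B$.
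\end{definition}

Call $q$ \emph{classical} if $q=\zeta\exp(ph)$ with $h\geq1$ and $\zeta$ of order $N=p^{m-1}>1$. In that case let $V^\cl\subset V_{s,q}$ consist of the functions that are polynomial of degree $<h$ on each coset of $N\ZZ_p$, and let $S_s^\cl(x,q)$ be the corresponding subspace of $S_s(x,q)$.

\begin{lemma}\label{lem-classical}
Let $q$ be classical and $e=\#\{i:a_{s,i}<hN\}$. Then $S^\cl_s(x,q)$ is the sum of the first $e$ eigenlines. As a $\TT$-module, the $i$th eigenline, of slope $\mu$ say, is isomorphic to
\begin{enumerate}
\item the $(e+1-i)$th eigenline of $S_{h-1-a-s}(x,\zeta^{-1}\exp(ph))$, of slope $h-\mu$, if $i\leq e$;
\item the $(i-e)$th eigenline of $S_{s-h}(x,\zeta\exp(-ph))$, of slope $\mu-h$, if $i>e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the bookkeeping in the standard theory; see \cite[\S~3]{LWX} and \cite[\S~2]{LTXZ}. As a $\bar T$-module, $V^\cl$ is isomorphic to the span of the $t^n$ with $n<hN$. So $\dim S^\cl_s(x,q)=e$.

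The Atkin--Lehner matrix $\mat01{p^m}0$ exchanges the two components of the nebentypus. It identifies $S_s^\cl(x,q)$ with the classical subspace of the space in (1). Since the nebentypus has conductor exactly $p^m$, it turns $U_p$ into a unit times $p^hU_p^{-1}$. Hence the classical slopes lie in $[0,h]$.

The theta operator $(d/dt)^h$ maps the finite slope part of $S_s(x,q)$ onto that of the space in (2). Its kernel there is $S_s^\cl(x,q)$, and it divides the eigenvalues of $U_p$ by $p^h$. Hence the remaining slopes are at least $h$. Both maps commute with $\TT$, and all slopes are simple, so the lemma follows.
\end{proof}

\begin{proposition}\label{prop-gluing}
For all $n,h\in\ZZ$ and every $\zeta$ of $p$-power order $N>1$,
\[
\lambda_n(x,\zeta\exp(ph))=\lambda_{n-hN}(x,\zeta\exp(-ph)).
\]
\end{proposition}

\begin{proof}
By symmetry we may assume that $h\geq1$. As $N\equiv1\pmod{p-1}$, the correspondence in Lemma~\ref{lem-classical}(1) replaces $a_{s,i}$ by $hN-1-a_{s,i}$ and changes the sign. The one in (2) replaces it by $a_{s,i}-hN$ and keeps the sign. So the identity is (1) for $0\leq n<hN$, and is (2) for $n\geq hN$. For $n<0$ it is (2) at the weight $\zeta^{-1}\exp(ph)$, applied to the label $n-hN$.
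\end{proof}

\subsection{The Pa\v sk\=unas module}\label{subsec-paskunas}
The ring $R$ is formally smooth of relative dimension $3$ over $W$, and is topologically generated by traces. Let $\tP$ be the compact $R[G]$-module attached to $\bar\rho$ in \cite[\S~8]{Pa13}, with central character $\psi_0$, viewed as a right module. We use the following known facts.

\begin{enumerate}
\item[(P1)] There is $x\in\m_R$ which makes $\tP$ a primitive module. See \cite[\S\S~5--6]{Pa15}, \cite{HP} and \cite[\S~7]{LTXZ}.
\item[(P2)] The module $\tP/\m_R\tP$ is dual to an extension of $\pi_2$ by $\pi_1$. Here $\pi_1$ and $\pi_2$ are principal series, induced from characters of the upper triangular Borel subgroup that restrict to $\chi_+$ and $\chi_-\alpha$ on $\bar T$ \cite[\S~8]{Pa13}.
\item[(P3)] At an absolutely irreducible $\rho\in\calX$, the fiber of $\tP$ is dual to the Banach representation attached to $\rho$ \cite{Pa13}. If $\rho$ has Sen weights $\kappa_1,\kappa_2$, the Casimir element $C$ acts on its locally analytic vectors by $(\kappa_1-\kappa_2)^2-1$ \cite{Dos}. Here $C$ is normalized to act on $\Sym^{h-1}$ by $h^2-1$.
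\item[(P4)] For a wild type, let $s$ be as in the introduction, $h=k_2-k_1$, and $q=\theta_2\theta_1^{-1}(\exp(p))\exp(ph)$. The closed points of $A[1/p]$ are the systems of $R$-eigenvalues on the spaces $S^\cl_s(x,q)$, and the Frobenius slope of \cite{An} is the slope of $U_p$. See \cite[\S~6]{Pa15} and \cite[\S~7]{LTXZ}.
\item[(P5)] For $\rho=\lambda_{s,i}(x,q)$, there is a nonzero map $\calR(\delta)\to D_{\rm rig}^\dagger(\rho)$ of $(\varphi,\Gamma)$-modules over the Robba ring, for a character $\delta$ of $\QQ_p^\times$ with
\[
v(\delta(p))=\goths_{s,i}\,v(w),\qquad\delta|_{\FF_p^\times}=\omega^{a+b+1+s},\qquad\delta(\exp(p))^2=q\exp(p).
\]
Indeed $\rho$ underlies a point of the trianguline deformation space with first parameter $\delta$ \cite[\S~7]{LTXZ}, and one applies \cite[\S~6.3]{KPX}.
\end{enumerate}

Unless stated otherwise, we now take $P=\tP$ and $\TT=R$, and view $\lambda_n$ as a map $\calY\to\calX$. By \cite{Sen}, $F:=p^2(\kappa_1-\kappa_2)^2$ is an analytic function on $\calX$. For fixed $(s,i)$, the classical weights with $hN>a_{s,i}$ are Zariski dense in the halo. Hence (P4) gives
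\begin{equation}\label{eq-sen}
F(\lambda_n(x,q))=(\log q)^2.
\end{equation}

\begin{proposition}\label{prop-converse}
If $n\neq n'$ and $\lambda_n(x,q)=\lambda_{n'}(x,q')$, then $q=\zeta\exp(ph)$ and $q'=\zeta\exp(-ph)$, where $\zeta$ has $p$-power order $N>1$, $h\in\ZZ$, and $hN=n-n'$.
\end{proposition}

\begin{proof}
Write the common point as $\rho=\lambda_{s,i}(x,q_1)=\lambda_{s',i'}(x,q_1')$, with $(s,i)\neq(s',i')$. Let $\mu,\mu'$ be the slopes, and $\delta,\delta'$ the characters in (P5). By \eqref{eq-sen}, $\log q_1=\pm\log q_1'$. Either the two maps in (P5) land in one saturated submodule of rank one, or their exterior product is nonzero. A nonzero map $\calR(\delta_1)\to\calR(\delta_2)$ exists only if $\delta_1\delta_2^{-1}$ is a power of $\id$ \cite{Colmez}. So there are two cases.

Suppose that $\delta=\id^h\delta'$, where we may assume that $h\geq0$. Then
\[
(s',q_1',\mu')=(s-h,\ q_1\exp(-2ph),\ \mu-h).
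\]
The pairs are distinct, so $h>0$ and $\log q_1=ph$. Thus $q_1$ is classical. As slopes are simple, the two eigenlines correspond under Lemma~\ref{lem-classical}(2).

Suppose that $\delta\delta'=\id^h\psi_0\chi_\cycl$. Then
\[
(s',q_1',\mu')=(h-1-a-s,\ q_1^{-1}\exp(2ph),\ h-\mu).
\]
Only one pair has slope zero, so $h>0$ and $\log q_1=\log q_1'=ph$. One of $\mu,\mu'$ is less than $h$, so one of the eigenlines is classical. The two then correspond under Lemma~\ref{lem-classical}(1).

In both cases, the proof of Proposition~\ref{prop-gluing} translates the correspondence into the asserted relation.
\end{proof}

\section{Tangent directions and the Sen function}\label{sec-local}
In this section we compute the action of $R$ on $\tP$ to leading order. We deduce that the sheets are graphs (Proposition~\ref{prop-tangent}), and we find the leading term of $F$ (Proposition~\ref{prop-casimir}).

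\subsection{The graded Iwasawa algebra}
Let $\aug\subset\Lambda[[\Gamma]]$ be the augmentation ideal, and filter $\FF[[\Gamma]]$ by the powers of its maximal ideal $\bar\aug$. By \cite{Laz} (see \cite[\S~5.3]{BHHMS}), $\gr\FF[[\Gamma]]$ is the enveloping algebra of a Heisenberg Lie algebra. It is generated by the symbols $\se,\sff$ of $\gamma_+-1,\gamma_--1$, in degree $1$, on which $\bar T$ acts by the opposite characters $\alpha^{\pm1}$. The element $\sh:=\se\sff-\sff\se$ is central, and is a nonzero multiple of the symbol of $\gamma_0-1$.

We also need the estimates of \cite[Proposition~3.14]{LWX} for the action on the Mahler basis $\binom tn$. For $g\in\Iw$, the $(l,n)$ entry lies in $(p,w)^{\max(l-n,0)}$. For the matrices defining $U_p$, it lies in $(p,w)^{\max(l-\lfloor n/p\rfloor,0)}$.

Let $V^{1/2}$ be the Banach space with orthonormal basis $\beta_n=w^{n/2}\binom tn$. The second estimate shows that $U_p$ multiplies the rate of decay of Mahler coefficients by $p$, up to the rate $|w|^n$. So all finite slope vectors take values in $V^{1/2}$. By the first estimate, the $(l,n)$ entry of $g\in\Iw$ on $V^{1/2}$ is divisible by $w^{|l-n|/2}$. Moreover the diagonal entries of $g\in\Gamma$ are $1$ modulo $(p,w)$, because $\Gamma$ is pro-$p$. Hence $\aug$ acts on $V^{1/2}$ with norm at most $|w|^{1/2}$.

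\begin{lemma}\label{lem-bound}
For any primitive module, there is a homomorphism of $\Lambda$-algebras $\epsilon:\TT\to\Lambda$ such that $(T-\epsilon(T))P\subseteq P\aug^2$ for all $T\in\TT$. Moreover $T_n-\epsilon(T)\in wB$ for all $n$.
\end{lemma}

\begin{proof}
The element $T$ preserves both summands of $P/P\aug=\Lambda e_+\oplus\Lambda e_-$. It commutes with $\mat01p0$, which exchanges them, so it acts by a scalar $\epsilon(T)$. The characters of $\bar T$ on $P\aug/P\aug^2$ are the $\chi_\pm\alpha^{\pm1}$. None of them is $\chi_+$ or $\chi_-$, since $2\leq a\leq p-3$. This proves the inclusion. It follows that $|T_n-\epsilon(T)|\leq|w|$ on $\calY$.
\end{proof}

For $\TT=R$, the map $\epsilon$ is a retraction of $\Lambda\to R$. So we can write $R=\Lambda[[y,z]]$ with $\ker\epsilon=(y,z)$. Put $\bar P=\tP/(p,x)\tP$.

\begin{lemma}\label{lem-symbols}
For each sign, the classes of $ye_\pm$ and $ze_\pm$ in $\gr^2\bar P$ form a basis of the plane spanned by $e_\pm\se\sff$ and $e_\pm\sff\se$.
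\end{lemma}

\begin{proof}
Consider a principal series induced from a character with restriction $\nu$ to $\bar T$. As a representation of $\Iw$, it is a sum of two copies of $C(\ZZ_p,\FF)$. So its dual is a sum of two uniserial modules, free of rank one over $\FF[[\gamma_--1]]$ and $\FF[[\gamma_+-1]]$ respectively. Their graded pieces of degree $j$ have characters $\nu\alpha^j$ and $\nu'\alpha^{-j}$, where $\nu'$ is the Weyl conjugate of $\nu$. Comparing characters, we see that one of $\se,\sff$ kills each graded summand. So $\se\sff$ and $\sff\se$ kill $\gr\pi_1^\vee$.

For $\pi_2$ and $j\leq2$, the characters are $\chi_+\alpha^{a+1+j}$ and $\chi_+\alpha^{-1-j}$. As $a+3<p-1$, none is $\chi_+$ or $\chi_-$. Put $M=\bar P/(y,z)\bar P$. By (P2), the surjection $M/M\bar\aug^3\to\pi_1^\vee/\pi_1^\vee\bar\aug^3$ is therefore injective on the $\chi_\pm$-eigenspaces. Hence $e_\pm\se\sff$ and $e_\pm\sff\se$ vanish in $\gr^2M$. On the other hand, Lemma~\ref{lem-bound} shows that the $\chi_\pm$-part of the kernel of $\gr^2\bar P\to\gr^2M$ is spanned by $ye_\pm$ and $ze_\pm$. The two spaces agree for reasons of dimension.
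\end{proof}

After a $W$-linear change of $(y,z)$, we may and do assume that
\begin{equation}\label{eq-symbols}
ye_+=e_+\sh,\qquad ze_+=e_+\se\sff\qquad\text{in }\gr^2\bar P.
\end{equation}
These are the coordinates of Theorem~\ref{thm-fern}. Let $\bt_n\in\FF^2$ be the image of $(y_n/w,z_n/w)$ modulo $\m_B$.

\begin{proposition}\label{prop-tangent}
The vector $\bt_n$ depends only on $n$ modulo $p$, and its first coordinate is nonzero. If $n\not\equiv n'\pmod p$, then $\bt_n$ and $\bt_{n'}$ are linearly independent.
\end{proposition}

\begin{proof}
Proposition~\ref{prop-gluing} with $N=p$ and $h=1$ gives $\bt_n=\bt_{n-p}$. So the set $\Sigma=\{\pm\bt_n\}$ has at most $2p$ elements.

Take $x=0$ and a classical weight with $N=p$ and $h=p-1$. After dividing elements of degree $j$ by $w^{j/2}$, the algebra $\gr\FF[[\Gamma]]$ acts on the reduction of $V^{1/2}$, which has basis $(\beta_n)$. We have $\beta_n\se=\beta_{n-1}$. The operator $\sff$ changes $n$ by $\pm1$ and has the character opposite to that of $\se$, so $\beta_n\sff$ is a multiple of $\beta_{n+1}$. Thus $\sh$ is diagonal. It commutes with $\se$, so it is a scalar $c$. Since $\gamma_0$ acts on $\beta_0$ by $q^{-1}\exp(p)$, we have $c\neq0$. Now $\beta_0\se\sff=0$ and $\sff\se=\se\sff-c$ give
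\[
\beta_n\sh=c\beta_n,\qquad\beta_n\se\sff=-nc\,\beta_n.
\]

The space $V^\cl$ lies in $V^{1/2}$, since $\zeta^t=\sum(\zeta-1)^n\binom tn$. Its reduction is $\se$-stable of dimension $p(p-1)$, so it is spanned by the $\beta_n$ with $n<p(p-1)$. Those with character $\chi_+$ have $n\equiv s\pmod{p-1}$, and these $n$ cover all classes modulo $p$. By \eqref{eq-symbols}, every $(c,jc)$ with $j\in\FF_p$ is thus the reduction of a pair of eigenvalues of $(y/w,z/w)$ on $S_s^\cl(0,q)$.

These reductions are of the form $\bt_n$ with $n\geq0$ or $-\bt_n$ with $n<0$, because $q^{-1}-1=-w/q$. So $\Sigma$ contains the $2p$ vectors $\pm(c,jc)$, and it consists of exactly these. The proposition follows.
\end{proof}

\subsection{The leading term of the Sen function}
Fix a rational number $0<\mu<1$. Let $L$ be a finite extension of $W[1/p]$ containing an element $\pi$ of valuation $\mu/2$, and fix $x_0\in\m_L$. Let $\calT=L\langle y/\pi^2,z/\pi^2\rangle$ be the ring of functions on the polydisc $x=x_0$, $v(y),v(z)\geq\mu$. We write $\bar y,\bar z$ for the reductions of its two variables.

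\begin{proposition}\label{prop-casimir}
\begin{enumerate}
\item If $\mu>2/(p-1)$, then $F$ has norm at most $p^{-2\mu}$ in $\calT$.
\item If $\mu=1/(p-1)$, then $F/\pi^2$ has norm $1$ in $\calT$, and its reduction is a nonzero multiple of $\bar z^p-\bar z\bar y^{p-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Elements of $W[[\Gamma]]$ have unique expansions in the monomials $(\gamma_+-1)^i(\gamma_0-1)^j(\gamma_--1)^k$, to which we give degree $i+2j+k$. Let $D$ be the $L$-Banach space in which the monomials, each divided by $\pi$ to the power of its degree, are orthonormal. By Lazard's theory, in a product of monomials of total degree $\nu$, the coefficient of a monomial of degree $\nu'$ has valuation at least $(\nu-\nu')/2$. As $\mu<1$, it follows that $D$ is a Banach algebra whose reduction is $\FF_L\otimes\gr\FF[[\Gamma]]$. It is one of the completions of the distribution algebra of $\Gamma$ considered in \cite[\S~4]{ST}.

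Let $\calM=\tP\otimes_{\Lambda[[\Gamma]]}D=e_+D\oplus e_-D$, where $x\mapsto x_0$. By Lemma~\ref{lem-bound}, $y/\pi^2$ and $z/\pi^2$ have norm at most $1$ on $\calM$. So the action of $R$ extends to $\calT$. The algebra $\gr\FF[[\Gamma]]$ is free over $\FF[\se\sff,\sff\se]$, with basis $1,\se^i,\sff^i$ for $i\geq1$. By Lemma~\ref{lem-symbols}, the reduction of $\calM$ is therefore free over $\FF_L[\bar y,\bar z]$. Hence $\calM$ has an orthonormal basis over $\calT$.

We claim that $F$ acts on $\calM$ as the element
\[
p^2(C+1)=4p\log\gamma_+\log\gamma_-+(\log\gamma_0)^2-2p\log\gamma_0+p^2
\]
of $D$. Both operators are continuous and $\calT$-linear, so it suffices to compare them on a Zariski dense set of fibers. The slice $x=x_0$ of $\calX$ contains crystabelline points of slope strictly between $0$ and $h$, and these are irreducible \cite[Lemma~3.3]{An}. So the absolutely irreducible points $\rho$ are Zariski dense in the polydisc. The fiber $\tP_\rho$ spans a dense subspace of $\calM_\rho$. Hence the dual of $\calM_\rho$ embeds in the dual of $\tP_\rho$, and its elements are locally analytic vectors because $\calM_\rho$ is a Banach $D$-module. The claim now follows from (P3).

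If $\mu>2/(p-1)$, each logarithm has the norm of its first term. The four terms above then have valuations $1+\mu$, $2\mu$, $1+\mu$ and $2$, which gives (1).

Let $\mu=1/(p-1)$. The unique dominant term of $\log\gamma_\pm$ is $(\gamma_\pm-1)^p/p$, and $\log\gamma_0$ has valuation $\mu$. So $p^2(C+1)$ has valuation $p\mu-1=\mu$, and its symbol is a nonzero multiple of
\[
\se^p\sff^p=\prod_{j\in\FF_p}(\se\sff+j\sh)=(\se\sff)^p-(\se\sff)\sh^{p-1}.
\]
Applying both operators to $e_+$ and using \eqref{eq-symbols}, we obtain (2).
\end{proof}

\begin{remark}
The symbol of the Casimir element in a completed distribution algebra has been used to bound Gelfand--Kirillov dimensions, for instance in \cite{DPS}. Here it is transported to the Galois side and read as a function on the deformation space.
\end{remark}

\section{Intersections of sheets and of components}\label{sec-intersections}
We now prove the results of the introduction. The main step is Proposition~\ref{prop-key}.

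\subsection{Comparing two sheets}
Put $B'=W[[x,y,y']]/(yy'-p)$. By Proposition~\ref{prop-tangent}, $y_n\in wB^\times$. So $y\mapsto y_n$ defines an isomorphism of $\Lambda$-algebras $\iota_n:B'\to B$. The $n$th sheet is then the graph of $g_n:=\iota_n^{-1}(z_n)\in yB'$. For $n\neq n'$, put
\[
H:=\iota_n(g_n-g_{n'})\in B,\qquad Q:=\iota_n\iota_{n'}^{-1}(q)\in B.
\]
In other words, $\lambda_n(x,q)$ and $\lambda_{n'}(x,Q)$ have the same coordinates $x$ and $y$, and their coordinates $z$ differ by $H$.

\begin{proposition}\label{prop-key}
Let $d=n-n'$. Then $H\in\Theta_dB^\times$ and $Q\equiv q\,u_d\pmod{\Theta_d}$.
\end{proposition}

\begin{proof}
Put $r=v(d)$ and $\Phi_{d,i}=\Phi_{p^i}(q\exp(-pd/p^i))$. The ring $B$ is regular, with parameters $x,w,w'$. We have $\Phi_{d,0}\in wB^\times$. For $i\geq1$, $\Phi_{d,i}$ is a unit times an Eisenstein polynomial in $w$. So $\Phi_{d,i}/w$ is a regular parameter of $B$, hence a prime element, and it is not associated with $w$ or $w'$. In particular $w$ divides $\Theta_d$ exactly $r+1$ times.

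We argue by induction on $r$. If $r=0$, then $H\in wB^\times$ by Proposition~\ref{prop-tangent}, and both $Q$ and $qu_d$ are $1$ modulo $w$. Assume that $r\geq1$. Then $\bt_n=\bt_{n'}$, so $Q-1\in w(1+\m_B)$. Hence $\partial Q/\partial q\equiv1\pmod{\m_B}$.

\emph{Step 1: the zeros of $H$.} By Propositions~\ref{prop-gluing} and~\ref{prop-converse}, the zeros of $H$ on $\calY$ are exactly those of $\Phi_{d,1}\cdots\Phi_{d,r}$. At a zero $q=\zeta\exp(ph)$ we have $Q=\zeta\exp(-ph)$. By \eqref{eq-sen},
\begin{equation}\label{eq-divided}
(\log q)^2-(\log Q)^2=H\cdot F^{[1]},
\end{equation}
where $F^{[1]}$ is the divided difference of $F$ in the variable $z$, taken between the two sheets. Differentiating in $q$ at a zero of $H$ gives
\begin{equation}\label{eq-angle}
2ph\Bigl(\frac1q+\frac1Q\frac{\partial Q}{\partial q}\Bigr)=\frac{\partial H}{\partial q}\cdot\frac{\partial F}{\partial z}.
\end{equation}
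The bracket is a unit, so the zeros of $H$ are simple. Since $B$ is factorial and $B[1/p]$ is Jacobson, we conclude that
\[
H\in w^k(w')^l\,\Phi_{d,1}\cdots\Phi_{d,r}\,B^\times\qquad\text{for some }k\in\ZZ,\ l\geq0.
\]

\emph{Step 2: the exponents.} Choose $n''$ with $v(n-n'')=v(n'-n'')=r-1$. By induction, $y^r$ divides $g_n-g_{n''}$ and $g_{n'}-g_{n''}$. So $w^r$ divides $H$, which means that $k\geq0$.

Now take a zero of $\Phi_{d,1}$, so that $v(w)=1/(p-1)$ and $h=d/p$. The corresponding point of $\calX$ lies in the polydisc of Proposition~\ref{prop-casimir}(2) and has $\bar y\neq0$. So $\partial F/\partial z$ is a unit there, and \eqref{eq-angle} gives $v(\partial H/\partial q)=r$. At the same point, $\partial\Phi_{d,1}/\partial q$ has valuation $1-1/(p-1)$, and $\Phi_{d,i}$ has valuation $1$ for $i\geq2$. Therefore
\[
r=v(\partial H/\partial q)=r+\frac{k-1+(p-2)l}{p-1}.
\]
As $k,l\geq0$, this forces $k=1$ and $l=0$. Thus $H\in\Theta_dB^\times$.

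\emph{Step 3: the function $Q$.} Consider a point with $v(w)>2/(p-1)$. There $|\log q+\log Q|=|w|$ and $|\log q-\log Q|=|q-Q|$. Proposition~\ref{prop-casimir}(1) gives $|F^{[1]}|\leq|w|$. So \eqref{eq-divided} yields
\[
|q-Q|\leq|H|\leq|w|^{r+1}.
\]
By Lemma~\ref{lem-annulus}(2), $w^{r+1}$ divides $q-Q$. By Lemma~\ref{lem-cyclotomic}(1), it also divides $q-qu_d$. Finally $Q-qu_d$ vanishes at the zeros of $\Phi_{d,1}\cdots\Phi_{d,r}$, by Step~1 and the definition of $u_d$. So it is divisible by $w^{r+1}\prod_{i=1}^r(\Phi_{d,i}/w)$, which is a unit times $\Theta_d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-fern}}
We have seen that the sheets are graphs. By (P4) and Lemma~\ref{lem-classical}, the twisted crystabelline points of wild type are the $\lambda_{s,i}(x,\zeta\exp(ph))$ with $a_{s,i}<hN$. By Lemma~\ref{lem-classical}(1), it is enough to take pairs of sign $+$. This proves (1), and (2) is part of Proposition~\ref{prop-key}.

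Since traces generate $R$, the function $\dist$ is the maximum of the distances in the coordinates $x,y,z$. The elements $y_{n'}$, $\iota_{n'}^{-1}(w)$ and $g_{n'}$ lie in $wB$ or $yB'$. By Lemma~\ref{lem-annulus}(1), the map $(x,q)\mapsto(x,y_{n'})$ is an isometry, and $g_{n'}$ is $1$-Lipschitz. This proves (3) for $n=n'$. For $n\neq n'$, it shows that
\[
\dist\bigl(\lambda_n(x,q),\lambda_{n'}(x',q')\bigr)=\max\{|x-x'|,\ |Q(x,q)-q'|,\ |H(x,q)|\}.
\]
Now (3) follows from Proposition~\ref{prop-key}.\qed

\subsection{Proof of Theorem~\ref{thm-components}}\label{subsec-components}
Let $s$ and $q$ be as in (P4). Specializing $\lambda_{s,i}$ at $q$ gives a map $R\otimes_W\calO\to\calO[[x]]$, with kernel of the form $(y-y^{(i)}(x),z-z^{(i)}(x))$. The ring $A$ is reduced and $\calO$-flat. So by (P4) and Lemma~\ref{lem-classical}, these kernels for $i\leq e$ are the $\p_i$, and
\[
A/(\p_i+\p_j)=\calO[[x]]/(y^{(i)}-y^{(j)},\,z^{(i)}-z^{(j)}).
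\]
We claim that at every point $x$ of the open disc, the smaller of the valuations of the two generators is $c_m(i-j)$. Then both are divisible by a constant of that valuation. Evaluating at $x=0$ shows that one of the quotients is a unit, and the theorem follows.

If $i-j$ is odd, the signs are opposite. So the two points, divided by $w$, reduce to $\bt_n$ and $-\bt_{n'}$ for some $n,n'$. These differ by Proposition~\ref{prop-tangent}. Hence the valuation is $v(w)=1/(p^{m-2}(p-1))$.

If $i-j$ is even, the two points are $\lambda_n(x,q^{\pm1})$ and $\lambda_{n'}(x,q^{\pm1})$, with the same exponent and $d=n-n'=\pm(p-1)(i-j)/2$. By Theorem~\ref{thm-fern}(3), the valuation is the minimum of $v(\Theta_d(q^{\pm1}))$ and $v(u_d(q^{\pm1})-1)$. This is $c_m(i-j)$ by Lemma~\ref{lem-cyclotomic}(2) and (3).\qed

\subsection{Proof of Corollary~\ref{cor-split}}
Let $c$ generate the reducibility ideal of $R$. The versal ring of $\bar\rho^{\rm ss}$ is $R[[X,Y]]/(XY-c)$. By \cite[Proposition~4.18 and \S~4.22]{An}, the components in question are cut out by the extensions of the ideals $\p_i$ that do not contain $c$. In view of Theorem~\ref{thm-components}, it suffices to compute $c$ modulo $\p_i$ up to a unit, which can be absorbed into $X$.

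The classical points of the sheet $\lambda_0$ have slope zero, so they are reducible \cite[Lemma~3.3]{An}. They are Zariski dense, hence $z-g_0$ divides $c$ in $B'[[z]]$. The ring $R/c$ is the deformation ring of a character, so it is formally smooth of relative dimension $2$ over $W$. Thus $c$ is a regular parameter of $B'[[z]]$, and it equals $z-g_0$ times a unit. By Theorem~\ref{thm-fern}(2), $\lambda_n(c)\in\Theta_nB^\times$.

The $i$th component is $\lambda_{n_i}(x,q)$ or $\lambda_{-n_i}(x,q^{-1})$, according to its sign. Also $\Theta_{-n}(q^{-1})$ is a unit times $\Theta_n(q)$. So we may take $\pi_i=\Theta_{n_i}(q)$, whose valuation is given by Lemma~\ref{lem-cyclotomic}(2).\qed

\subsection{Proof of Corollary~\ref{cor-interpolation}}
By Theorem~\ref{thm-fern}(3) and Lemma~\ref{lem-cyclotomic}(1), the distance between $\lambda_n(x,q)$ and $\lambda_{n'}(x,q)$ is at most $|w|^{v(n-n')+1}$. So $\lambda_n\equiv\lambda_{n'}\pmod{w^{v(n-n')+1}B}$, and the family extends to $\ZZ_p$. The values of $\Theta_d$ and $u_d$ on the halo are continuous in $d\in\ZZ_p$, so the distance formula passes to the limit. The last assertion follows from Theorem~\ref{thm-fern}(1), since the pairs of integers $(n,h)$ with $0\leq n<hN$ are dense in the compact set $\ZZ_p^2$.\qed

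\subsection{Congruences between eigenforms}
The existence of the congruences, as opposed to their sharpness, holds for every primitive module.

\begin{proposition}\label{prop-congruence}
Let $P$ be any primitive module, $T\in\TT$, and $q$ a classical weight with $N=p^{m-1}$. The eigenvalues of $T$ on the $i$th and $j$th eigenlines of $S_s(0,q)$ differ by an element of valuation at least $c_m(i-j)$.
\end{proposition}

\begin{proof}
Set $x=0$ throughout. If $2p\nmid i-j$, apply Lemma~\ref{lem-bound}. Otherwise the eigenvalues are the values of $T_n$ and $T_{n'}$ at one point $\zeta\exp(ph)$, with $h\in\ZZ$ and $r:=v(n-n')=v(i-j)\geq1$. All the functions $T_n$ are $1$-Lipschitz, by Lemmas~\ref{lem-bound} and~\ref{lem-annulus}(1).

If $r\geq m-1$, write $n-n'=h'N$. Modulo $ph'$, Proposition~\ref{prop-gluing} gives
\begin{align*}
T_n(\zeta\exp(ph))&\equiv T_n(\zeta\exp(ph+ph'))=T_{n'-hN}(\zeta\exp(-ph-ph'))\\
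&\equiv T_{n'-hN}(\zeta\exp(-ph))=T_{n'}(\zeta\exp(ph)),
\end{align*}
and $v(ph')=r-m+2$.

If $r<m-1$, let $\xi$ be a root of unity of order $p^r$. Proposition~\ref{prop-gluing} gives $T_n(\xi)\equiv T_{n'}(\xi)\pmod p$. As $T_n-T_{n'}\in wB$, we can write it as $f(w)+pf_1$ with $f\in W[[w]]$ and $f_1\in B$. Then $f(\xi-1)\equiv0\pmod p$, so $f\in(p,w^{p^{r-1}(p-1)})$. At $\zeta\exp(ph)$, both generators have valuation at least $p^{r-m+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-modular}]
The restrictions at $p$ of $\rho_f$ and $\rho_{f'}$ lie on the $i$th and $j$th components of one ring $A$. By the Chebotarev theorem, a congruence between the $a_\ell$ gives a congruence between all traces. So the inequality follows from Theorem~\ref{thm-components}.

Suppose that $m(\bar r)=1$. Take the completed homology of the modular curves of tame level $\Gamma_0(M)$, localize it at $\bar r$, and pass to an eigenspace of complex conjugation. This is a primitive module in the sense of \cite{LTXZ}; see \S\S~1 and 8 there. Its $Z_1$-coinvariants, extended to $\Lambda$, form a primitive module in our sense, with $\TT$ the Hecke algebra. After twisting by one and the same character, $f$ and $f'$ give the $i$th and $j$th eigenlines of a space $S^\cl_s(0,q)$. Proposition~\ref{prop-congruence}, applied to each $T_\ell$, gives the opposite inequality.
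\end{proof}

\appendix
\section{Functions on the halo}
We collect the elementary facts used above.

\begin{lemma}\label{lem-annulus}
\begin{enumerate}
\item If $f\in wB$, then $|f(x_1,q_1)-f(x_2,q_2)|\leq\max\{|x_1-x_2|,|q_1-q_2|\}$ on $\calY$.
\item If $f\in B$ satisfies $|f|\leq|w|^j$ at all points with $v(w)$ close enough to $1$, then $f\in w^jB$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $B$ consists of the series $\sum c_{ik}x^iw^k$ with $v(c_{ik})\geq\max(0,-k)$. For (1), it suffices to treat the monomials $x^i$ and $w^k$ with $i,k\geq0$, and $p^{k+1}w^{-k}$ with $k\geq1$. The first two cases are clear. The last follows from
\[
|w_1^{-k}-w_2^{-k}|\leq|w_1-w_2|\min(|w_1|,|w_2|)^{-k-1}.
\]
For (2), letting $v(w)\to1$ and $v(x)\to0$ in the Gauss norms gives $v(c_{ik})\geq j-k$.
\end{proof}

\begin{lemma}\label{lem-cyclotomic}
Let $0\neq d\in\ZZ_p$ and $r=v(d)$.
\begin{enumerate}
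\item We have $u_d\in\ZZ_p[q]$, and both $\Theta_d$ and $u_d-1$ lie in $(p,w)^{r+1}$.
\end{enumerate}
Let $q=\zeta\exp(ph)$, where $h\in\ZZ_p$ and $\zeta$ has order $p^{m-1}>1$.
\begin{enumerate}
\item[(2)] If $r<m-1$, then $v(\Theta_d(q))=p^rv(w)$. If $d=h'p^{m-1}$ with $h'\in\ZZ_p$, then $v(\Theta_d(q))=m+v(h')+v(h-h')$.
\item[(3)] If $r\geq1$, then $v(u_d(q)-1)=c_m(2p^r)<v(\Theta_d(q))$. If $r=0$, then $v(u_d(q)-1)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d_i=d/p^i$, $\Phi_{d,i}=\Phi_{p^i}(q\exp(-pd_i))$, and $\Psi_j=\prod_{j<l\leq r}\Phi_{d,l}$ for $0\leq j\leq r$. For $l\geq1$ we have $\Phi_{d,l}=1+\xi+\cdots+\xi^{p-1}$, where $\xi=(q\exp(-pd_l))^{p^{l-1}}\in1+(p,w)^l$. Expanding in $\xi-1$ gives $\Phi_{d,l}\equiv p\pmod{(p,w)^{l+1}}$. Hence
\[
\Psi_j\equiv p^{r-j}\pmod{(p,w)^{r+1}}.
\]
Say that $\zeta\exp(ph)$ has \emph{level} $i$ if $\zeta$ has order $p^i$. At a point of level $i<l$, we have $\xi=\exp(p^l(h-d_l))\in1+p^l\ZZ_p$. So the same computation gives
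\[
\Psi_j(\zeta\exp(ph))\in p^{r-j}+p^{r+1}\ZZ_p\qquad\text{if }i\leq j,
\]
and this value does not depend on $\zeta$.

(1) We look for $u_d=\sum_jc_j\Psi_j$ with constants $c_j$. At the roots of $\Theta_d$ of level $i$, the $\Psi_j$ with $j<i$ vanish. So the conditions on the $c_j$ form a triangular system, and $c_r=\exp(-2pd_r)$. Suppose that $c_j\in\ZZ_p$ for all $j>i$. Subtracting the conditions at levels $i$ and $i+1$ gives
\[
c_i\,(p^{r-i}+O(p^{r+1}))=\exp(-2pd_i)-\exp(-2pd_{i+1})+O(p^{r+1}).
\]
The right side has valuation $r-i$, so $c_i\in\ZZ_p^\times$. Thus $u_d$ is integral, and it is congruent to a constant modulo $(p,w)^{r+1}$. Evaluating at $\exp(pd)$ shows that this constant is $1$ modulo $p^{r+1}$. Each of the $r+1$ factors of $\Theta_d$ lies in $(p,w)$.

(2) Put $i=m-1$. For $l<i$, the polynomial $\Phi_{d,l}$ is congruent modulo $p$ to a power of $w$, which has valuation less than $1$ at $q$. So $v(\Phi_{d,l}(q))=\deg(\Phi_{p^l})\,v(w)$, which gives the first formula. For $r\geq i$, the factors with $l<i$ contribute $1/(p-1)$ in total, and each factor with $l>i$ contributes $1$. Finally
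\[
v(\Phi_{d,i}(q))=i+1+v(h-h')-\frac1{p-1}.
\]
Adding these gives the second formula.

(3) The case $r=0$ is clear. If $1\leq r<i$, the unique dominant term of $u_d(q)-1$ is $c_{r-1}\Phi_{d,r}(q)$, of valuation $p^{r-i}$. If $r\geq i$, the terms $\Psi_j(q)$ with $j<i$ have valuation greater than $r-i+1$, since $v(\Phi_{d,i}(q))>1$. The terms with $j\geq i$ agree modulo $p^{r+1}$ with their values at the root $\zeta\exp(pd_i)$. So $u_d(q)-1$ has the same valuation as $\exp(-2pd_i)-1$, namely $r-i+1$. In both cases $v(\Theta_d(q))$ is larger, by (2).
\end{proof}

\end{document}
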